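\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, bm, enumitem, mathptmx}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Lmot}{\mathrm{L}_{mot}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
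\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf A short proof of the Whitehead theorem\\ for nilpotent motivic spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Whitehead theorem of Asok, Bachmann and Hopkins for nilpotent motivic spaces, including its connectivity bounds. The proof combines the topological relative Hurewicz theorem, Morel's stable connectivity theorem and elementary group theory. It needs no Postnikov towers, no $\aone$-lower central series and no unstable motivic connectivity or Hurewicz theorem.
\end{abstract}

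\section{Introduction}
By a theorem of Whitehead, integral homology detects equivalences between simply connected spaces. Building on work of Stallings on central series \cite{Stallings}, Dror showed that nilpotence can replace simple connectivity \cite{Dror}, and Gersten then found a shorter argument \cite{Gersten}.

Nilpotent spaces were brought into motivic homotopy theory by Asok, Fasel and Hopkins \cite{AFH}. Examples include ${\mathbb P}^1$ and varieties of complete flags. The corresponding Whitehead theorem is due to Asok, Bachmann and Hopkins \cite[Theorems 1 and 5.2]{ABH}, and the purpose of this note is to simplify its proof.

\begin{thmintro}[See Theorem~\ref{thm:whitehead} and Corollary~\ref{cor:conservative}]
\label{thmintro:main}
Let $f$ be a pointed map between nilpotent motivic spaces over a perfect field, and let $n \geq 0$. The fiber of $f$ is $(n-1)$-connected if and only if the fiber of $\Sigma^{\infty}_{S^1}f$ is, and if and only if $f$ induces isomorphisms on $\aone$-homology sheaves below degree $n$ and an epimorphism in degree $n$. In particular, $\Sigma^{\infty}_{S^1}$ detects equivalences between nilpotent motivic spaces.
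\end{thmintro}

One cannot simply apply the topological theorem to stalks. The reason is that $\aone$-homology controls cohomology only with strictly $\aone$-invariant coefficients, and a nonzero abelian sheaf, such as ${\mathbb G}_a$, may have no nonzero homomorphism to a strictly $\aone$-invariant sheaf.

The proof in \cite{ABH} has two stages. Surjectivity on $\bpi_1$ \cite[Proposition 4.13]{ABH} is obtained from a theory of very strongly $\aone$-invariant sheaves, $\aone$-abelianization and $\aone$-lower central series. Higher degrees are then handled with a motivic relative Hurewicz theorem and a principal refinement of the Moore--Postnikov tower \cite[Theorems 3.6 and 5.1]{ABH}. Both stages rest on Morel's unstable theory. There is also a quicker argument for the statement about equivalences \cite[Remark 5.4 and Corollary 5.6]{ABH}, which again requires principal refinements.

Our proof has one stage. We take the first nontrivial relative homotopy sheaf of $f$ and use the \emph{given} central series to write down a nontrivial map from it to a strictly $\aone$-invariant sheaf with trivial action (Proposition~\ref{prop:detection}). The topological Hurewicz theorem turns this map into a nonzero relative cohomology class, which the hypothesis forbids. A single such map suffices, so we never have to construct a universal one, or to understand what motivic localization does to a space. The strict $\aone$-invariance of the target comes from one four-term exact sequence (Lemma~\ref{lem:solvable}).

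\subsubsection*{Conventions and relation to other work}
Throughout, $k$ is a perfect field, and sheaves are Nisnevich sheaves on the category $\Sm_k$ of smooth $k$-schemes. Images, quotients and products of subgroups are formed in sheaves, so the usual identities of group theory may be checked on stalks. An abelian sheaf $\bA$ is \emph{strictly $\aone$-invariant} if $H^i(U,\bA) \to H^i(U \times \aone,\bA)$ is bijective for all $i$ and all $U \in \Sm_k$. If a sheaf of groups $\bpi$ acts on $\bG$, a homomorphism $\bG \to \bA$ is \emph{$\bpi$-invariant} if it is equivariant for the trivial action on $\bA$.

A motivic space is an $\aone$-invariant sheaf of spaces. For any sheaf of spaces $\X$, pointed where necessary, we write $\bpi_i(\X)$ for its homotopy sheaves, $\Sigma^{\infty}\X$ for its suspension spectrum in sheaves of spectra, and $\Z[\X]$ and $\tilde{\Z}[\X]$ for its unreduced and reduced chains in the derived category $\mathrm{D}$ of abelian sheaves. A sheaf of spectra, or a complex, is \emph{$n$-connected} if its homotopy, or homology, sheaves vanish in degrees $\leq n$. We write $\Lmot$ for $\aone$-localization of sheaves of spectra and of $\mathrm{D}$. Thus $\SH^{S^1}(k)$ is the category of $\aone$-local sheaves of spectra, $\Sigma^{\infty}_{S^1} = \Lmot\Sigma^{\infty}$, and $\bH_i^{\aone}(\X)$ is the $i$-th homology sheaf of $\Lmot\Z[\X]$.

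Several ideas below are borrowed. Applying the Hurewicz theorem to the first nontrivial relative homotopy group is the classical route to Whitehead's theorem; for nilpotent spaces compare \cite{Gersten}. Testing a map on cohomology with coefficients in a class containing the layers of the homotopy groups is the idea of May's dual Whitehead theorem \cite[\S 3.3]{MayPonto}. The subgroups $\bI\bG_j$ in Proposition~\ref{prop:detection} come from the textbook proof that a proper subgroup of a nilpotent group lies in a proper normal subgroup, and they also occur in \cite[Proposition 4.13]{ABH}. The notion of $\aone$-solvability is taken from \cite[Definition 2.10]{ABH}. What we add is Lemma~\ref{lem:solvable}, and the observation that it lets the classical argument run directly on sheaves. No result of \cite{ABH} is used to prove Theorem~\ref{thmintro:main}.

\begin{remintro}
Wittich \cite{Wittich} and Du \cite{Du} recently proved that the image of a homomorphism of strongly $\aone$-invariant sheaves of groups is strongly $\aone$-invariant, a statement of \cite{CH} whose original proof has a gap. Du also shows that strong and very strong $\aone$-invariance agree. The image theorem gives a more general form of the cokernel assertion in Lemma~\ref{lem:solvable}, but it depends on Choudhury's theorem on $\aone$-connected components of homogeneous spaces \cite{Choudhury}. We appeal to it only in the closing aside, which goes beyond Theorem~\ref{thmintro:main}.
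\end{remintro}

\section{Stable connectivity and group theory}
The following standard result is our only motivic input. Its second point is a formal consequence of the first.

\begin{theorem}[Morel]
\label{thm:morel}
Let $n$ be an integer.
\begin{enumerate}[noitemsep,topsep=1pt]
\item The functor $\Lmot$ preserves $n$-connected sheaves of spectra and $n$-connected complexes.
\item The kernel and the cokernel of a homomorphism of strictly $\aone$-invariant sheaves are strictly $\aone$-invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first point, see \cite[Theorem 6.1.8]{MStable} and \cite[Theorem 6.22]{MField}. For the second, see \cite[Lemma 6.2.13]{MStable} or \cite[Corollary 6.24]{MField}.
\end{proof}

Next, we recall the definition of nilpotence from \cite[Definitions 3.2.1 and 3.3.1]{AFH}.

\begin{defn}
\label{defn:nilpotent}
A sheaf of groups $\bG$ is \emph{$\aone$-solvable} if it has a finite series
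\[
\bG = \bG_0 \supset \bG_1 \supset \cdots \supset \bG_c = 1
\]
in which each $\bG_{i+1}$ is normal in $\bG_i$ and each $\bG_i/\bG_{i+1}$ is abelian and strictly $\aone$-invariant. If $\bpi$ acts on $\bG$ by automorphisms, such a series is an \emph{$\aone$-central $\bpi$-series} if each $\bG_i$ is $\bpi$-stable, $[\bG,\bG_i] \subset \bG_{i+1}$, and $\bpi$ acts trivially on $\bG_i/\bG_{i+1}$. A pointed connected motivic space $\X$ is \emph{nilpotent} if $\bpi_r(\X)$ has an $\aone$-central $\bpi_1(\X)$-series for every $r \geq 1$.
\end{defn}

\begin{rem}
For homotopy sheaves the commutator condition follows from the others, since $\bpi_1$ acts on itself by conjugation and the higher homotopy sheaves are abelian.

Although we will not need this, one gets the same nilpotent spaces by asking only that the subquotients, or only that the terms, be \emph{strongly} $\aone$-invariant, i.e., have $\aone$-local classifying spaces. For subquotients this is because strongly $\aone$-invariant abelian sheaves are strictly $\aone$-invariant \cite[Theorem 5.46]{MField}. For terms, the same result applies to the central subsheaf $\bG_{c-1}$. The fiber sequence $B\bG_i \to B(\bG_i/\bG_{c-1}) \to K(\bG_{c-1},2)$ then has local fiber and connected local base, hence local total space \cite[Lemma 2.2.10]{AWW}, and one concludes by induction on $c$.
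\end{rem}

\begin{lem}
\label{lem:solvable}
Suppose $\varphi: \bE \to \bA$ is a homomorphism from an $\aone$-solvable sheaf of groups to a strictly $\aone$-invariant sheaf. Then $\ker(\varphi)$ is $\aone$-solvable and $\coker(\varphi)$ is strictly $\aone$-invariant.
\end{lem}

\begin{proof}
Choose a series $\bE = \bE_0 \supset \cdots \supset \bE_c = 1$ as in Definition~\ref{defn:nilpotent}. Set $\bK_i := \ker(\varphi) \cap \bE_i$ and $\bA_i := \bA/\varphi(\bE_i)$. For $0 \leq i < c$, the map $\varphi$ induces an exact sequence
\[
0 \longrightarrow \bK_i/\bK_{i+1} \longrightarrow \bE_i/\bE_{i+1} \longrightarrow \bA_{i+1} \longrightarrow \bA_i \longrightarrow 0.
\]
If $\bA_{i+1}$ is strictly $\aone$-invariant, then so are $\bK_i/\bK_{i+1}$ and $\bA_i$, by Theorem~\ref{thm:morel}(2). Since $\bA_c = \bA$, descending induction shows that all of these sheaves are strictly $\aone$-invariant. This proves both assertions, as $\bK_0 = \ker(\varphi)$ and $\bA_0 = \coker(\varphi)$.
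\end{proof}

We deduce that strictly $\aone$-invariant sheaves detect any failure of injectivity or surjectivity.

\begin{proposition}
\label{prop:detection}
Suppose $\varphi: \bE \to \bG$ is a $\bpi$-equivariant homomorphism of sheaves of groups, both of which have $\aone$-central $\bpi$-series.
\begin{enumerate}[noitemsep,topsep=1pt]
\item If $\varphi$ is not a monomorphism, there is a nontrivial $\bpi$-invariant homomorphism from $\ker(\varphi)$ to a strictly $\aone$-invariant sheaf.
\item If $\varphi$ is not an epimorphism, there is a nontrivial $\bpi$-invariant homomorphism from $\bG$ to a strictly $\aone$-invariant sheaf that vanishes on the image of $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bE_i$ and $\bG_i$ for the terms of the two series. For the first point, take the largest $j$ such that $\ker(\varphi) \subset \bE_j$, and use the projection $\ker(\varphi) \to \bE_j/\bE_{j+1}$.

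For the second point, set $\bI := \varphi(\bE)$ and $\bP_i := \varphi^{-1}(\bG_i)$, and consider the induced homomorphisms
\[
\varphi_i: \bP_i \longrightarrow \bG_i/\bG_{i+1}.
\]
The sheaf $\bP_0 = \bE$ is $\aone$-solvable and $\bP_{i+1} = \ker(\varphi_i)$. By Lemma~\ref{lem:solvable} and induction, every $\bP_i$ is $\aone$-solvable and every $\coker(\varphi_i)$ is strictly $\aone$-invariant.

Since $\bI \neq \bG$, there is an index $j$ such that $\bI\bG_j = \bG$ and $\bN := \bI\bG_{j+1} \neq \bG$. The subgroup sheaf $\bN$ is $\bpi$-stable. It is normalized by $\bI$, which it contains, and by $\bG_j$, because $[\bN,\bG_j] \subset \bG_{j+1} \subset \bN$. It is therefore normal in $\bG$. As $\bG = \bN\bG_j$, there is a $\bpi$-equivariant isomorphism
\[
\bG/\bN \;\cong\; \bG_j/(\bN \cap \bG_j) \;=\; \bG_j/\bigl((\bI \cap \bG_j)\bG_{j+1}\bigr) \;=\; \coker(\varphi_j).
\]
The right hand side is strictly $\aone$-invariant, and $\bpi$ acts trivially on it because it is a quotient of $\bG_j/\bG_{j+1}$. The projection $\bG \to \bG/\bN$ is thus the required homomorphism.
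\end{proof}

\section{Relative homology and the Whitehead theorem}
Let $f: \X \to \Y$ be a pointed map of connected sheaves of spaces, and set $\bpi := \bpi_1(\X)$. For $r \geq 1$, write $\bpi_r(\Y,\X) := \bpi_{r-1}(\fib(f))$. There is the usual exact sequence
\begin{equation}
\label{eqn:les}
\bpi_r(\X) \longrightarrow \bpi_r(\Y) \longrightarrow \bpi_r(\Y,\X) \stackrel{\partial}{\longrightarrow} \bpi_{r-1}(\X) \longrightarrow \bpi_{r-1}(\Y).
\end{equation}
For $r = 1$ this is a sequence of sheaves of pointed sets. For $r \geq 2$ it consists of $\bpi$-equivariant homomorphisms, where $\bpi$ acts on the homotopy sheaves of $\Y$ through $\bpi_1(f)$.

Write $\sC$ for the cofiber of $f$ in sheaves of spaces; we do not $\aone$-localize it. Let $\bH_i(\Y,\X)$ be the $i$-th homology sheaf of $\tilde{\Z}[\sC]$. Relative cohomology with coefficients in an abelian sheaf $\bA$ is given by
\begin{equation}
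\label{eqn:cohomology}
H^i(\Y,\X;\bA) := \Hom_{\mathrm{D}}(\tilde{\Z}[\sC],\bA[i]) \cong [\Sigma^{\infty}\sC,\Sigma^i H\bA],
\end{equation}
where $H\bA$ is the Eilenberg--Mac Lane sheaf of spectra. The next statement is purely topological.

\begin{lem}[Hurewicz]
\label{lem:hurewicz}
Suppose $r \geq 1$ and $\bpi_i(\Y,\X)$ is trivial for $1 \leq i < r$.
\begin{enumerate}[noitemsep,topsep=1pt]
\item The objects $\Sigma^{\infty}\sC$ and $\tilde{\Z}[\sC]$ are $(r-1)$-connected.
\item If $r = 1$, then $\bH_1(\Y,\X) \cong \coker(\bpi_1(\X)^{ab} \to \bpi_1(\Y)^{ab})$.
\item If $r \geq 2$, then $\bH_r(\Y,\X)$ is the largest quotient group sheaf of $\bpi_r(\Y,\X)$ on which $\bpi$ acts trivially.
\end{enumerate}
\end{lem}

\begin{proof}
The Hurewicz maps and the actions are natural, so they are defined on sections and sheafify. All constructions in the statement commute with stalks, so it suffices to treat an $(r-1)$-connected pair of connected spaces. Up to weak equivalence, such a pair has relative cells only in dimensions $\geq r$, which gives the first point. The second follows from the homology exact sequence and the isomorphism $H_1 \cong \pi_1^{ab}$. The third is the relative Hurewicz theorem \cite[Theorem 4.37]{Hatcher}, which places no restriction on fundamental groups.
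\end{proof}

We now prove the main result. The equivalence of the first three conditions is \cite[Theorem 5.2]{ABH}; the fourth serves to link them.

\begin{theorem}
\label{thm:whitehead}
Let $f: \X \to \Y$ be a pointed map of nilpotent motivic spaces over a perfect field $k$. For every integer $n \geq 0$, the following conditions are equivalent.
\begin{enumerate}[noitemsep,topsep=1pt]
\item The space $\fib(f)$ is $(n-1)$-connected.
\item The spectrum $\fib(\Sigma^{\infty}_{S^1}f)$ is $(n-1)$-connected.
\item The map $\bH_i^{\aone}(\X) \to \bH_i^{\aone}(\Y)$ is an isomorphism if $i < n$ and an epimorphism if $i = n$.
\item One has $H^i(\Y,\X;\bA) = 0$ for all $i \leq n$ and all strictly $\aone$-invariant sheaves $\bA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Lmot$ is exact, condition (2) says that $\Lmot\Sigma^{\infty}\sC$ is $n$-connected, and condition (3) says that $\Lmot\tilde{\Z}[\sC]$ is $n$-connected. Thus (1) implies both (2) and (3), by Lemma~\ref{lem:hurewicz}(1) with $r = n+1$ and Theorem~\ref{thm:morel}(1).

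If $\bA$ is strictly $\aone$-invariant, then $\bA[i]$ and $\Sigma^i H\bA$ are $\aone$-local, so the sources in \eqref{eqn:cohomology} may be replaced by their localizations. Any map from an $n$-connected object to an object concentrated in degree $i \leq n$ is zero. Thus each of (2) and (3) implies (4).

It remains to show that (4) implies (1). Suppose (1) fails, and let $r \geq 1$ be minimal such that $\bpi_r(\Y,\X)$ is nontrivial; then $r \leq n$. The complex $\tilde{\Z}[\sC]$ is $(r-1)$-connected by Lemma~\ref{lem:hurewicz}(1), so
\[
H^r(\Y,\X;\bA) \cong \Hom(\bH_r(\Y,\X),\bA)
\]
for every abelian sheaf $\bA$. To contradict (4), it therefore suffices to find a nonzero homomorphism from $\bH_r(\Y,\X)$ to some strictly $\aone$-invariant sheaf $\bA$. The homotopy sheaves of $\X$ have $\aone$-central $\bpi$-series, and so do those of $\Y$, by restriction along $\bpi_1(f)$. Hence Proposition~\ref{prop:detection} applies to $\bpi_i(f)$ for every $i \geq 1$. There are two cases.

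Suppose first that $\bpi_{r-1}(f)$ is not a monomorphism. Then $r \geq 2$, because $\X$ is connected. By \eqref{eqn:les}, $\partial$ maps $\bpi_r(\Y,\X)$ equivariantly onto $\ker(\bpi_{r-1}(f))$. Composing with the homomorphism of Proposition~\ref{prop:detection}(1), we obtain a nontrivial $\bpi$-invariant homomorphism $\bpi_r(\Y,\X) \to \bA$. It factors through $\bH_r(\Y,\X)$ by Lemma~\ref{lem:hurewicz}(3).

Suppose instead that $\bpi_{r-1}(f)$ is a monomorphism. By \eqref{eqn:les}, $\bpi_r(\Y)$ then maps onto the nontrivial sheaf $\bpi_r(\Y,\X)$, so $\bpi_r(f)$ is not an epimorphism. Proposition~\ref{prop:detection}(2) supplies a nontrivial $\bpi$-invariant homomorphism $\bpi_r(\Y) \to \bA$ that vanishes on the image of $\bpi_r(f)$. If $r = 1$, it factors through $\bH_1(\Y,\X)$ by Lemma~\ref{lem:hurewicz}(2). If $r \geq 2$, it factors through $\coker(\bpi_r(f)) \cong \bpi_r(\Y,\X)$, and then through $\bH_r(\Y,\X)$ by Lemma~\ref{lem:hurewicz}(3).
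\end{proof}

\begin{cor}
\label{cor:conservative}
A map $f: \X \to \Y$ of nilpotent motivic spaces that becomes an equivalence in $\SH^{S^1}(k)$, or that induces isomorphisms on all $\aone$-homology sheaves, is an equivalence.
\end{cor}

\begin{proof}
Evaluation at $k$ is a stalk functor, so $\Y(k)$ is connected and we may assume $f$ is pointed. Theorem~\ref{thm:whitehead}, applied for every $n$, shows that $f$ induces isomorphisms on all homotopy sheaves. A pointed map of connected motivic spaces with this property is an equivalence \cite[\S 3 Proposition 2.14]{MV}.
\end{proof}

\subsection*{Aside: locally $\aone$-nilpotent spaces}
The \emph{locally} $\aone$-nilpotent spaces of \cite[Definition 3.3.1]{AFH} are obtained by allowing infinite series in Definition~\ref{defn:nilpotent}, provided they are finite on each stalk. Stabilization detects equivalences between such spaces by \cite[Corollary 5.6]{ABH}. If one replaces Lemma~\ref{lem:solvable} by the recent image theorem, the argument above gives the connectivity bounds as well.

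\begin{proposition}
Theorem~\ref{thm:whitehead} remains true if $\X$ and $\Y$ are only locally $\aone$-nilpotent.
\end{proposition}

\begin{proof}
Finiteness of the series was used only in Proposition~\ref{prop:detection}, to find the indices $j$ and to apply Lemma~\ref{lem:solvable}. The indices still exist, as one sees on a stalk where $\ker(\varphi) \neq 1$, respectively $\bI \neq \bG$. By \cite[Theorem 2.3]{Wittich} (see also \cite[Corollary 3.4]{Du}), Lemma~\ref{lem:solvable} holds with ``strongly $\aone$-invariant'' in place of ``$\aone$-solvable'' in both its hypothesis and its conclusion. That version applies here, because $\bpi_r(\X)$ is strongly $\aone$-invariant for all $r \geq 1$ by \cite[Theorem 6.1]{MField} applied to $\Omega^{r-1}\X$.
\end{proof}

\end{document}
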